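# Two short proofs in the theory of $d$-contractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arveson's model theorem represents every commuting row contraction, in an essentially unique way, as a compression of a multiple of the $d$-shift plus a spherical operator. We give a short self-contained proof. The normality of the spherical summand, which is the difficult point, comes from averaging one operator under an endomorphism. We also give an elementary proof of Arveson's theorem that, for $d\ge2$, the $d$-shift is characterized by its energy sequence.

**Contents.** Introduction · 1. The $d$-shift · 2. Symmetric vectors of a row isometry · 3. The model theorem · 4. The energy sequence · 5. Applications · References

## Introduction

Commuting operators $T_1,\dots,T_d$ on a Hilbert space $H$ form a *$d$-contraction* if
$$T_1T_1^*+\dots+T_dT_d^*\le \mathbf 1 .$$
Arveson [1] established two principal facts about these tuples. The first is the model theorem [1, Theorem 8.5]: every $d$-contraction has a unique minimal co-extension which is the direct sum of a multiple of the $d$-shift and a tuple of commuting normal operators with spectrum in the unit sphere. This contains Drury's version [9] of von Neumann's inequality. The second [1, Theorem 7.7] says that for $d\geq2$ the $d$-shift can be recognized from a sequence of numerical invariants. We prove both in full, as Theorems 3.2 and 4.2.

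The work in the model theorem lies in producing the normal operators. Arveson obtains them from the structure of the Toeplitz $C^*$-algebra and Stinespring's theorem; see also the exposition [11]. The existence statement goes back to Müller and Vasilescu [12], and it can be reduced to Athavale's theorem [2] that commuting operators with $\sum R_i^*R_i=\mathbf 1$ are jointly subnormal. Attele and Lubin [3] and Prunaru [14] have reproved Athavale's theorem. Richter and Sundberg [15] obtain the model by classifying the extremal members of an Agler family.

We start instead from the explicit isometric dilation $W$ of Frazho, Bunce and Popescu [10, 6, 13], and compress it to the subspace on which the $W_i^*$ commute. When $\sum W_iW_i^*=\mathbf 1$, the Cesàro averages of $W_i^*$ under the endomorphism $X\mapsto\sum W_jXW_j^*$ all agree with $W_i^*$ on that subspace. Their cluster points are fixed by the endomorphism, and normality follows in one line (Lemma 2.4). Minimality is automatic, and uniqueness is a comparison of inner products. Besides elementary Hilbert space geometry, the proof of Theorem 3.2 uses only weak compactness of the unit ball of $\mathcal B(K)$ and Fuglede's theorem. It needs no subnormality criterion, no Stinespring dilation, no theory of extremals and no information about the Toeplitz algebra.

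The closest earlier work is that of Bhat, Bhattacharyya and Dey [4]. They introduced the compression just described, the *maximal commuting piece*, and identified it with Arveson's model. Their proof takes Arveson's theorem as input, whereas we analyze the piece directly and deduce the theorem. For strict row contractions, where no normal summand occurs, this route was taken by Davidson and Pitts [8]; see also [7]. Averaging occurs in Prunaru's proof [14], where it is combined with the Choi–Effros identities and Stinespring's theorem. The relation between fixed points and the commutant of a Cuntz family is well known [5]. What we have not seen elsewhere is the argument of Lemma 2.4. We claim no improvement for Drury's inequality taken alone, whose usual proof is already short.

Arveson's proof of the second theorem uses the maximality of the $H^2$ norm, completely positive maps on the Toeplitz algebra, and the boundary theorem. We retain his passage to a state by compactness. The rest is replaced by the case of equality in the row inequality (Lemma 4.5).

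## 1. The $d$-shift

Throughout, $d$ is finite and $e_1,\dots,e_d$ is the standard basis of $\mathbb C^d$. For a tuple $X$, a word $w=i_1\dots i_n$ and a vector $x\in\mathbb C^d$, we write
$$|w|=n,\qquad X_w=X_{i_1}\cdots X_{i_n},\qquad X_w^*=(X_w)^*,\qquad X(x)=\sum_i x_iX_i .$$

The full Fock space $\mathcal F$ has the orthonormal basis $e_w=e_{i_1}\otimes\dots\otimes e_{i_n}$, where the empty word gives the vacuum $1$. Its creation operators are $L_ie_w=e_{iw}$. Let $H^2\subseteq\mathcal F$ consist of the vectors $\sum a_we_w$ whose coefficients are unchanged when the letters of $w$ are rearranged, and let $P$ be the projection onto $H^2$. This subspace is invariant under each $L_i^*$. The *$d$-shift* is the compression $S_i=PL_i|_{H^2}$.

If the letter $i$ occurs $\alpha_i$ times in $w$, then $S_w1=Pe_w$ is the average of the $|\alpha|!/\alpha!$ distinct rearrangements of $e_w$. Call this vector $z^\alpha$. The $z^\alpha$ form an orthogonal basis with $\|z^\alpha\|^2=\alpha!/|\alpha|!$, and $S_i$ is multiplication by $z_i$. So we have the usual $d$-shift on the usual space.

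Powers of linear forms span the polynomials, so the vectors $S(x)^n1=x^{\otimes n}$ span a dense subspace of $H^2$. They satisfy
$$\langle x^{\otimes n},y^{\otimes m}\rangle=\delta_{nm}\langle x,y\rangle^n,\qquad S(y)^*x^{\otimes (n+1)}=\langle x,y\rangle x^{\otimes n},\qquad S(y)^*1=0. \tag{1.1}$$

A *spherical operator* is a tuple $Z$ of commuting normal operators with $\sum Z_iZ_i^*=\mathbf 1$. Its Hilbert space $H_Z$ is allowed to be $\{0\}$. By Fuglede's theorem, $Z_i^*$ commutes with $Z_j$ for all $i,j$.

## 2. Symmetric vectors of a row isometry

Let $W$ be a *row isometry* on a Hilbert space $K$, so that $W_i^*W_j=\delta_{ij}\mathbf 1$.

**Definition 2.1.** A vector $\xi\in K$ is *symmetric* if $W_v^*\xi=W_w^*\xi$ whenever $v$ is a rearrangement of $w$.

The symmetric vectors form a closed subspace $M$, invariant under each $W_i^*$. Put $V_i=P_MW_i|_M$, so that $V_i^*=W_i^*|_M$. The $V_i$ commute with one another.

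**Theorem 2.2.** *There are a Hilbert space $D$ and a spherical operator $Z$ such that $V$ is unitarily equivalent to $(S\otimes\mathbf 1_D)\oplus Z$.*

The proof uses the weakly continuous $*$-endomorphism
$$\theta(X)=\sum_iW_iXW_i^*,\qquad X\in\mathcal B(K),$$
whose powers are $\theta^n(X)=\sum_{|w|=n}W_wXW_w^*$. Since $W_i^*\theta(X)=XW_i^*$, a fixed point of $\theta$ commutes with every $W_i^*$, and therefore leaves $M$ invariant. The adjoint of a fixed point is also fixed. Hence
$$\theta(X)=X\quad\Longrightarrow\quad X\text{ and }X^*\text{ commute with every }W_i^*\text{ and leave }M\text{ invariant.} \tag{2.3}$$

**Lemma 2.4.** *If $\theta(\mathbf 1)=\mathbf 1$, then $V$ is a spherical operator.*

*Proof.* For $\xi\in M$ we have $\sum\|V_i^*\xi\|^2=\sum\|W_i^*\xi\|^2=\|\xi\|^2$, so only normality is in question. Fix $i$. For $\xi\in M$, symmetry gives
$$\theta^n(W_i^*)\xi=\sum_{|w|=n}W_wW_i^*W_w^*\xi=\sum_{|w|=n}W_wW_w^*W_i^*\xi=W_i^*\xi .$$
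Let $N$ be a weak operator cluster point of the contractions
$$N_m=\frac1m\sum_{n=0}^{m-1}\theta^n(W_i^*).$$
Then $N$ agrees with $W_i^*$ on $M$. Moreover $\theta(N)=N$, because $\|\theta(N_m)-N_m\|\le2/m$. By (2.3), $M$ reduces $N$, and for $\xi\in M$,
$$N^*N\xi=N^*W_i^*\xi=W_i^*N^*\xi=NN^*\xi .$$
Thus $V_i^*=N|_M$ is normal. ∎

*Proof of Theorem 2.2.* We use the Wold decomposition of [13]. The projections $\theta^n(\mathbf 1)$ decrease to a projection $Q$ with $\theta(Q)=Q$. By (2.3), $QK$ reduces $W$ and $M=(\mathbf 1-Q)M\oplus QM$. So the two summands of $W$ may be treated separately. Lemma 2.4 applies to the summand on $QK$, since $Q\le\theta(\mathbf 1)$.

Let $D$ be the range of the projection $\mathbf 1-\theta(\mathbf 1)$. Then
$$\mathbf 1-Q=\sum_{n\ge0}\theta^n\bigl(\mathbf 1-\theta(\mathbf 1)\bigr)=\sum_wW_wP_DW_w^* .$$
Hence $(\mathbf 1-Q)K$ is the orthogonal sum of the spaces $W_wD$. The map $W_w\eta\mapsto e_w\otimes\eta$ identifies it with $\mathcal F\otimes D$ and carries $W_i$ to $L_i\otimes\mathbf 1$. There
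$$W_v^*\sum_we_w\otimes\eta_w=\sum_we_w\otimes\eta_{vw},$$
so a vector is symmetric exactly when $\eta_w$ is unchanged by rearranging $w$. The symmetric vectors thus form $H^2\otimes D$, and the compression to that subspace is $S\otimes\mathbf 1$. ∎

## 3. The model theorem

Let $T$ be a $d$-contraction on $H$. The positive operators $\sum_{|w|=n}T_wT_w^*$ decrease strongly to a limit $A_\infty$, and $T$ is called *null* if $A_\infty=0$. Put $\Delta^2=\mathbf 1-\sum T_iT_i^*$.

**Definition 3.1.** A *model* for $T$ consists of a Hilbert space $D$, a spherical operator $Z$, and an isometry $J:H\to(H^2\otimes D)\oplus H_Z$ such that the operators $V_i=(S_i\otimes\mathbf 1)\oplus Z_i$ have two properties:

1. $V_i^*J=JT_i^*$ for every $i$;
2. $JH$ is *full*, meaning that no proper closed subspace containing it reduces $V$.

Condition 1 says that $JH$ is co-invariant and that $J$ carries $T$ to the compression of $V$ to $JH$. The triple $(\dim D,Z,JH)$ is the one that appears in [1, Theorem 8.5].

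**Theorem 3.2.** *Every $d$-contraction $T$ has a model $(D,Z,J)$.*

*If $(D',Z',J')$ is another model, there are unitaries $U:D\to D'$ and $R:H_Z\to H_{Z'}$ such that*
$$RZ_i=Z_i'R\quad(1\le i\le d),\qquad \bigl((\mathbf 1\otimes U)\oplus R\bigr)J=J'.$$

*The dimension of $D$ is the rank of $\Delta^2$, and $H_Z=\{0\}$ if and only if $T$ is null.*

*Remark.* The second assertion also covers unitarily equivalent $d$-contractions, since one may compose $J'$ with the implementing unitary. The proof shows that $D$ and $H_Z$ are separable when $H$ is.

*Proof. Existence.* We first write down the isometric dilation of [10, 6, 13]. Let $G=H^d$, with coordinate inclusions $\iota_i:H\to G$. Let $r:G\to H$ be the contraction given by $r\iota_i=T_i$, and put $\Gamma=(\mathbf 1-r^*r)^{1/2}$. On $H\oplus(\mathcal F\otimes G)$ define
$$W_i(h\oplus f)=T_ih\oplus\bigl(1\otimes\Gamma\iota_ih+(L_i\otimes\mathbf 1)f\bigr).$$
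Since $r^*r+\Gamma^2=\mathbf 1$ and the ranges of the $L_i$ are orthogonal to the vacuum, $W$ is a row isometry. Also $W_i^*h=T_i^*h$ for $h\in H$. Both properties survive restriction to the invariant subspace $K=\overline{\operatorname{span}}\{W_wH\}$, and we make that restriction.

Let $M$ and $V$ be as in Section 2. Because the $T_i$ commute, $H\subseteq M$, and $V_i^*h=T_i^*h$ for $h\in H$. Co-invariance of $M$ gives $P_MW_i=V_iP_M$, whence
$$M=P_MK=\overline{\operatorname{span}}\{V_wH\}.$$
So $H$ is full in $M$. By Theorem 2.2, the inclusion $H\subseteq M$ is a model.

*Uniqueness and invariants.* Take any model, and write
$$Jh=\Bigl(\sum_we_w\otimes C_wh\Bigr)\oplus Bh .$$
Condition 1 says that $C_{iw}=C_wT_i^*$ and $Z_i^*B=BT_i^*$. Writing $C$ for the coefficient of the vacuum, we obtain
$$Jh=\Bigl(\sum_we_w\otimes CT_w^*h\Bigr)\oplus Bh. \tag{3.3}$$
Thus for every $n\geq0$,
$$\sum_{|w|=n}\|T_w^*h\|^2=\sum_{|w|=n}\|V_w^*Jh\|^2=\sum_{|w|\ge n}\|CT_w^*h\|^2+\|Bh\|^2 .$$
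Subtracting the case $n=1$ from the case $n=0$ gives $C^*C=\Delta^2$. Letting $n\to\infty$ gives $B^*B=A_\infty$. Using Fuglede's theorem for the second formula, we get
$$\langle Ch,Ck\rangle=\langle\Delta^2h,k\rangle,\qquad \langle Z_vBh,Z_wBk\rangle=\langle A_\infty T_w^*h,T_v^*k\rangle . \tag{3.4}$$

The subspace $(H^2\otimes\overline{CH})\oplus\overline{\operatorname{span}}\{Z_wBH\}$ contains $JH$ by (3.3). It reduces $V$, because $Z_i^*Z_wB=Z_wBT_i^*$. Fullness therefore gives
$$D=\overline{CH},\qquad H_Z=\overline{\operatorname{span}}\{Z_wBH\}.$$
Together with $C^*C=\Delta^2$ and $B^*B=A_\infty$, this proves the last assertion of the theorem.

The right sides of (3.4) depend only on $T$. So, given a second model, the formulas $UCh=C'h$ and $RZ_wBh=Z'_wB'h$ define unitaries. Clearly $RZ_i=Z_i'R$, and (3.3) shows that $(\mathbf 1\otimes U)\oplus R$ carries $J$ to $J'$. ∎

*Remarks.* The first component of (3.3) is the familiar Poisson kernel of [9, 12, 1]. The existence proof realizes the model as the maximal commuting piece of the minimal isometric dilation, so it also reproves the main theorem of [4].

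**Corollary 3.5** (von Neumann's inequality; [9], [1, Theorem 8.1]). *For every $d$-contraction $T$ and every polynomial $f$ with matrix coefficients, $\|f(T)\|\le\|f(S)\|$.*

*Proof.* By Theorem 3.2, $\|f(T)\|\le\max(\|f(S)\|,\|f(Z)\|)$. By the spectral theorem and continuity, $\|f(Z)\|\le\sup_{\|x\|<1}\|f(x)\|$. For $\|x\|<1$, the vector $u_x=\sum_n\bar x^{\otimes n}$ satisfies $S_i^*u_x=\bar x_iu_x$ by (1.1). Hence $f(S)^*(u_x\otimes v)=u_x\otimes f(x)^*v$, and $\|f(x)\|\le\|f(S)\|$. ∎

## 4. The energy sequence

For a finite tuple $T$, put $G_n(T)=\sum_{|w|=n}T_w^*T_w$. Let $c_n=\binom{n+d-1}{n}$ be the number of monomials of degree $n$ in $d$ variables.

**Definition 4.1.** The *energy sequence* of a linear space $\mathcal S\subseteq\mathcal B(H)$ is
$$E_n(\mathcal S)=\sup\Bigl\{\|G_n(T)\|:\ m\geq1,\ T_1,\dots,T_m\in\mathcal S,\ \sum T_iT_i^*\le\mathbf 1\Bigr\}.$$
A $d$-dimensional space of commuting operators is *maximal* if $E_n(\mathcal S)=c_n$ for all $n\ge1$.

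**Theorem 4.2.** *Let $\mathcal S$ be a $d$-dimensional space of commuting operators. Then $E_n(\mathcal S)\le c_n$, and $\mathcal S_d=\operatorname{span}\{S_1,\dots,S_d\}$ is maximal.*

*If $d\ge2$ and $\mathcal S$ is maximal, then the unital $C^*$-algebra $C^*(\mathcal S)$ has a representation $\pi$ on $H^2$ such that $\pi(\mathcal S)=\mathcal S_d$ and $\pi$ is completely isometric on the unital algebra generated by $\mathcal S$. In particular, the Toeplitz algebra $C^*(\mathcal S_d)$ is a quotient of $C^*(\mathcal S)$.*

We begin with a change of basis. If $u_1,\dots,u_m$ is an orthonormal basis of $\mathbb C^m$, then
$$\sum T(u_i)XT(u_i)^*=\sum T_iXT_i^*,\qquad \sum T(u_i)^*XT(u_i)=\sum T_i^*XT_i. \tag{4.3}$$
So replacing $T_i$ by $T(u_i)$ changes neither $\sum T_iT_i^*$ nor $G_n(T)$. The linear map $x\mapsto T(x)\in\mathcal S$ has rank at most $d$, so the basis can be chosen with $T(u_i)=0$ for $i>d$. The supremum in Definition 4.1 may therefore be taken over the norm-compact set $\mathcal C$ of $d$-contractions with entries in $\mathcal S$.

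**Lemma 4.4.** *If $T$ is a $d$-contraction and $x\in\mathbb C^d$ is a unit vector, then*
$$G_n(T)\le(c_n-1)\mathbf 1+T(x)^{*n}T(x)^n\le c_n\mathbf 1 .$$

*Proof.* By (4.3) we may assume $x=e_1$. For $|\alpha|=n$ put $Y_\alpha=(n!/\alpha!)^{1/2}T^\alpha$. Then
$$\sum_\alpha Y_\alpha Y_\alpha^*=\sum_{|w|=n}T_wT_w^*\le\mathbf 1,$$
so each $Y_\alpha$ is a contraction. The sum $G_n(T)=\sum_\alpha Y_\alpha^*Y_\alpha$ has $c_n$ terms, one of which is $T_1^{*n}T_1^n$. ∎

**Lemma 4.5.** *Let $d\ge2$, and let $A$ be a $d$-contraction on $K$. Suppose that $\xi\in K$ satisfies $\|A(x)^n\xi\|=1$ for all unit vectors $x\in\mathbb C^d$ and all $n\ge0$. Then there is an isometry $U:H^2\to K$ with $A_iU=US_i$ and $A_i^*U=US_i^*$ for every $i$.*

*Proof.* Fix a unit vector $x$ and put $\xi_n=A(x)^n\xi$. The contraction $A(x)$ preserves the norm of $\xi_n$, so $A(x)^*\xi_{n+1}=\xi_n$. If $y$ is a unit vector orthogonal to $x$, then (4.3) gives
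$$\|A(x)^*\xi_{n+1}\|^2+\|A(y)^*\xi_{n+1}\|^2\le1,$$
which forces $A(y)^*\xi_{n+1}=0$. By antilinearity in $y$ and homogeneity in $x$,
$$A(y)^*A(x)^{n+1}\xi=\langle x,y\rangle A(x)^n\xi\qquad(x,y\in\mathbb C^d,\ n\ge0). \tag{4.6}$$

Given $y$, we can choose a unit vector $x\perp y$, since $d\ge2$. Then
$$A(y)^*\xi=A(y)^*A(x)^*A(x)\xi=A(x)^*A(y)^*A(x)\xi=0. \tag{4.7}$$

Repeated use of (4.6) and (4.7) gives $\langle A(x)^n\xi,A(y)^m\xi\rangle=\delta_{nm}\langle x,y\rangle^n$. By (1.1), the formula $Ux^{\otimes n}=A(x)^n\xi$ defines an isometry, and $A_i^*U=US_i^*$. Finally, $Uf(S)1=f(A)\xi$ holds when $f$ is a power of a linear form, hence for every polynomial $f$. Therefore $A_iU=US_i$. ∎

*Proof of Theorem 4.2.* The upper bound is Lemma 4.4. The $d$-shift attains it, because
$$\langle G_n(S)1,1\rangle=\sum_{|\alpha|=n}\frac{n!}{\alpha!}\|z^\alpha\|^2=c_n .$$

Now let $\mathcal S$ be maximal, with $d\ge2$. Let $\Omega_n$ be the set of pairs $(T,\rho)$, where $T\in\mathcal C$ and $\rho$ is a state of $C^*(\mathcal S)$, such that
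$$\rho\bigl(T(x)^{*n}T(x)^n\bigr)=1\quad\text{for every unit vector }x.$$
These sets are compact in the product of the norm and weak$^*$ topologies. They decrease with $n$, because each $T(x)$ is a contraction. They are also nonempty: by maximality and compactness of $\mathcal C$, some pair satisfies $\rho(G_n(T))=c_n$, and it lies in $\Omega_n$ by Lemma 4.4.

Choose $(T,\rho)$ in every $\Omega_n$, and let $(\sigma,\xi)$ be the GNS representation of $\rho$ with its cyclic vector. Lemma 4.5 applies to $A_i=\sigma(T_i)$. It gives an isometry $U$ whose range reduces each $\sigma(T_i)$, with $U^*\sigma(T_i)U=S_i$.

The $S_i$ are linearly independent, so the $T_i$ form a basis of $\mathcal S$. Hence $\pi=U^*\sigma(\cdot)U$ is a representation of $C^*(\mathcal S)$ with $\pi(T_i)=S_i$. For every matrix polynomial $f$ this gives $\|f(S)\|\le\|f(T)\|$, and Corollary 3.5 gives the reverse inequality. ∎

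## 5. Applications

We record how two other forms of the theory follow from Theorem 3.2. The first is Athavale's theorem [2].

**Corollary 5.1.** *Commuting operators $R_1,\dots,R_d$ with $\sum R_i^*R_i=\mathbf 1$ have a commuting normal extension.*

*Proof.* The $d$-contraction $T_i=R_i^*$ has $\Delta^2=0$. So its model has $D=\{0\}$, and $JR_i=Z_i^*J$. ∎

The second is [1, Theorem 6.2]. Its statement involves the Toeplitz algebra $\mathcal T_d=C^*(\mathcal S_d)$, and the first paragraph of the proof below repeats Arveson's description of that algebra. Let $\mathcal A$ be the algebra of polynomials in $S$. An *$\mathcal A$-morphism* is a unital completely positive map $\phi:\mathcal T_d\to\mathcal B(H)$ with $\phi(AX)=\phi(A)\phi(X)$ for all $A\in\mathcal A$ and $X\in\mathcal T_d$.

**Corollary 5.2.** *The formula $T_i=\phi(S_i)$ defines a bijection between $\mathcal A$-morphisms into $\mathcal B(H)$ and $d$-contractions on $H$.*

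*Proof.* On homogeneous polynomials of degree $n\geq1$ we have $S_i^*=n^{-1}\partial/\partial z_i$. Hence $(n+1)S_i^*S_j=\delta_{ij}\mathbf 1+nS_jS_i^*$ in degree $n$, and the commutators $[S_i^*,S_j]$ are compact. Since $\mathbf 1-\sum S_iS_i^*$ is the projection onto the constants, $\overline{\operatorname{span}}\,\mathcal A\mathcal A^*$ contains the compact operators, and so equals $\mathcal T_d$. Modulo the compacts, $S$ is a commuting normal tuple whose joint spectrum is a nonempty subset of the unit sphere. For a unitary $u$ on $\mathbb C^d$, the unitary $x^{\otimes n}\mapsto(ux)^{\otimes n}$ carries $S(y)$ to $S(uy)$, so this spectrum is the whole sphere. Thus $S_i\mapsto Z_i$ extends to a representation of $\mathcal T_d$ for every spherical operator $Z$.

Given $T$, take a model and let $\pi$ be the representation with $\pi(S_i)=V_i$. Since $J^*V_i=T_iJ^*$, the map $\phi=J^*\pi(\cdot)J$ is an $\mathcal A$-morphism with $\phi(S_i)=T_i$. It is unique because $\phi(AB^*)=\phi(A)\phi(B)^*$ for $A,B\in\mathcal A$. Conversely, for any $\mathcal A$-morphism the operators $\phi(S_i)$ commute, and $\sum\phi(S_i)\phi(S_i)^*=\phi(\sum S_iS_i^*)\le\mathbf 1$. ∎
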